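# Tensor products of polymatroids and representability over rank rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Padró proved that a polymatroid with a tensor product with $U_{2,3}$ has a common information extension for each pair of subsets. We show that $k$ successive tensor products give $2^{k-1}$ common informations simultaneously, and we determine exactly what the products give in the limit. All iterated tensor products with $U_{2,3}$ exist if and only if the polymatroid is representable over a ring with a Sylvester rank function. For a field $F$, tensor products with all $F$-representable matroids exist if and only if it is representable over a von Neumann regular $F$-algebra with a rank function. To prove this, we show that every Sylvester rank function on an algebra over a field comes from a regular algebra.

## 1. Introduction

A *polymatroid* $(E,f)$ is a monotone submodular function $f:2^E\to\mathbb R$ on a finite set, with $f(\emptyset)=0$. A *tensor product* of $(E_1,f_1)$ and $(E_2,f_2)$ is a polymatroid $g$ on $E_1\times E_2$ with $g(X\times Y)=f_1(X)f_2(Y)$. We call $f$ *$k$-compatible* if there is a *tower* $f=g_0,g_1,\dots,g_k$ in which each $g_j$ is a tensor product of $g_{j-1}$ with $U_{2,3}$.

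Write $XY=X\cup Y$, $f(X|Y)=f(XY)-f(Y)$ and $f(X;Y)=f(X)+f(Y)-f(XY)$. An element $z$ is a *common information* for $(X,Y)$ if $f(z|X)=f(z|Y)=0$ and $f(z)=f(X;Y)$.

A polymatroid is *$(m_1,\dots,m_d)$-CI* if, for any $m_1$ pairs of subsets, it has an extension by common informations for all these pairs that is $(m_2,\dots,m_d)$-CI. The empty sequence imposes no condition. The usual $k$-CI property is the case of $k$ ones.

### Previous results

Motivated by a question in [3], Padró [1] proved that every $1$-compatible polymatroid is $1$-CI. The strongest subsequent results known to me are those of Bérczi, Gehér, Imolay, Lovász, Padró and Schwarcz [2].

* For polymatroids, a tensor product with a $k$-fold product of $U_{2,3}$ gives $k$ successive extensions, one pair at a time [2, Theorem 5.20 and Corollary 5.25].
* A connected *matroid* is representable over a division ring if and only if it has towers of *matroids* of every height [2, Theorem 1.1].
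* For a prime field $F$, let $N_{F,k}$ be the matroid over $F$ of the $k$-th Kronecker power of $\left(\begin{smallmatrix}1&0&1\\0&1&1\end{smallmatrix}\right)$. A *matroid* is representable over a division ring containing $F$ if and only if it has a matroid tensor product with every $N_{F,k}$ [2, Theorem 1.2].

These characterizations use the Veblen–Young theorem. For tensor products in the polymatroid sense, which are the ones relevant to rank inequalities, the authors note that they do not obtain a characterization. Common information does not capture these products either: the non-Desargues matroid is $k$-CI for all $k$ but has no tensor product with $M(K_4)$ [2].

### New results

Rings are unital. A (Sylvester) *rank function* on a ring $R$ assigns a real number $\rho(M)\ge0$ to each rectangular matrix over $R$ so that

$$\rho(0)=0,\qquad \rho(MN)\le\min\{\rho(M),\rho(N)\},\qquad \rho\begin{pmatrix}M_1&M_3\\0&M_2\end{pmatrix}\ge\rho(M_1)+\rho(M_2),$$

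with equality in the last condition when $M_3=0$. We do not normalize $\rho(1)$. A polymatroid $f$ is *representable over the rank ring* $(R,\rho)$ if there are $a_e\in R$ such that $f(X)$ is the rank of the row $[a_e]_{e\in X}$ for every $X\subseteq E$. A ring is (von Neumann) *regular* if for each $a$ there is $x$ with $axa=a$.

A *dimension category* is an essentially small abelian category with a function $\ell$ from objects to $[0,\infty)$ that is additive on short exact sequences and vanishes only on zero objects.

**Theorem A.** For a polymatroid $(E,f)$, the following are equivalent.

1. $f$ is $k$-compatible for every $k$.
2. $f$ is representable over a rank ring.
3. There are subobjects $V_e$ of an object $V$ of a dimension category with $f(X)=\ell(\sum_{e\in X}V_e)$ for all $X$.

**Theorem B.** Let $F$ be a field and $f$ a polymatroid.

1. $f$ has a tensor product with every $F$-representable matroid if and only if $f$ is representable over a regular $F$-algebra with a rank function.
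2. All these products can be chosen integer-valued if and only if $f$ is the rank function of an arrangement of subspaces over a division $F$-algebra.
3. If $F$ is a prime field, it suffices in both statements to test the matroids $N_{F,k}$.

Thus the inequalities implied by tensor products over $F$ are exactly those valid in regular rank $F$-algebras. Parts 2 and 3 contain [2, Theorem 1.2].

Theorem B rests on the following ring-theoretic result.

**Theorem C.** Let $\rho$ be a rank function on an algebra $R$ over a field $F$. There is a rank-preserving $F$-algebra homomorphism from $R$ to a regular $F$-algebra with a rank function. If $\rho$ is integer-valued, the new rank function can be chosen integer-valued.

Schofield [4, Chapter 7] proved this for normalized ranks with values in $\frac1n\mathbb Z$. For the general question of which rank functions come from regular rings, and for other special cases, see [5, §5] and [6]. To my knowledge the real-valued case is new.

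At finite height, we increase the number of common informations from $k$ to $2^{k-1}$.

**Theorem D.** A $k$-compatible polymatroid is $(m_1,\dots,m_d)$-CI whenever $\sum_j(1+\lceil\log_2m_j\rceil)\le k$. In particular, any $2^{k-1}$ pairs have common informations in a single extension.

Taking all $m_j=1$ recovers the $k$-step conclusion, and $k=1$ is Padró's theorem. Finally, the ring in Theorem A cannot always be taken regular, even approximately.

**Proposition E.** Some polymatroid is $k$-compatible for every $k$ but violates a linear inequality valid over all regular rank rings, and hence for all subspace arrangements over all division rings.

Theorems A and B describe the classes in terms of abstract rank functions. I do not claim that the rank functions in Theorem B are limits of normalized ranks of finite matrices.

## 2. Conventions

A polymatroid on an infinite set is defined on its finite subsets. Write $A\preceq B$, read "$B$ spans $A$", if $f(A|B)=0$. Sets $A_1,\dots,A_n$ are *independent* if $f(A_1\cdots A_n)=\sum f(A_i)$. Put $A_\sigma=\bigcup_{i\in\sigma}A_i$. We use these standard consequences of submodularity.

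**(P1)** Spanning is transitive and compatible with unions. The contraction $f(\cdot|C)$ is a polymatroid on the same set, and it keeps all spanning relations. "Modulo $C$" refers to this contraction.

**(P2)** If the $A_i$ are independent and $B_i\preceq A_i$, then the $B_i$ are independent. If $A$ and $C$ are independent, contracting $C$ does not change the ranks of sets spanned by $A$.

**(P3)** If $T\preceq X$ and $T\preceq Y$, then $f(T)\le f(X;Y)$. Consequently, a common information for $(X,Y)$ spans $T$. Likewise, if the $A_i$ are independent and both $A_\sigma$ and $A_\tau$ span $T$, then $A_{\sigma\cap\tau}$ spans $T$.

Label the elements of $U_{2,3}$ by $0,1,*$. In a tensor product of $(\Omega,h)$ with $U_{2,3}$, write $A^i=A\times\{i\}$. Each *layer* $\Omega^i$ is a copy of $h$, and any two layers are independent. For $x\in\Omega$, any two of $x^0,x^1,x^*$ span the third.

Fix $(E,f)$. An *array over $I$* is a polymatroid $h$ on $E\times I$. Write $\langle J\rangle=E\times J$ for finite $J\subseteq I$, and $\langle i\rangle=E\times\{i\}$. We use the following terms.

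* $J$ *generates* $i$ if $(e,i)\preceq\{e\}\times J$ for every $e\in E$.
* An index is *null* if $\emptyset$ generates it. Two indices are *parallel*, written $i\parallel j$, if each generates the other.
* Three indices, not necessarily distinct, form a *triangle* if each is generated by the other two. If one of them is null, the other two are parallel.
* $J$ is *free* if the sets $\langle j\rangle$, $j\in J$, are independent and $h(X\times\{j\})=f(X)$ for all $X\subseteq E$ and $j\in J$.

The member $g_m$ of a tower is an array over the set of words $\{0,1,*\}^m$. Induction on $m$ gives two facts.

**(T1)** The three words obtained by varying one position form a triangle. Hence a word is generated by the words obtained from it by replacing each $1$ by $0$ or $*$.

**(T2)** The sets $\{0,1\}^m$ and $\{0,*\}^m$ are free.

## 3. Proof of Theorem D

**Lemma 1.** Let $(\Omega,G)$ be a $\mu$-CI polymatroid, where $\mu$ is a finite sequence. Let $(A_x)_{x\in E'}$ be a finite family of subsets of $\Omega$.

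(a) For $C\subseteq\Omega$, the polymatroid $X\mapsto G(A_X|C)$ on $E'$ is $\mu$-CI.

(b) Let $W,P_1,\dots,P_m\subseteq\Omega$, with the $P_i$ independent modulo $W$. Say that $A$ *has support* $\sigma$ if $P_\sigma\preceq A\preceq WP_\sigma$. If every $A_x$ has a support, then $s(X)=G(A_X;W)$ is a $\mu$-CI polymatroid on $E'$.

*Proof.* We first show that $s$ is a polymatroid. We have $s(\emptyset)=0$, and $s$ is monotone because $G(A;W)=G(W)-G(W|A)$.

Put $c(\sigma)=\sum_{i\in\sigma}G(P_i|W)$. If $A$ has support $\sigma$, then $G(A;W)=G(A)-c(\sigma)$. Fix a support for each $A_x$, and give $A_X$ the union of the supports of its members.

Let $A_X$ and $A_Y$ have supports $\sigma$ and $\tau$. The set $T=A_{X\cap Y}P_{\sigma\cap\tau}$ has support $\sigma\cap\tau$, and both $A_X$ and $A_Y$ span it. By (P3),

$$s(X\cap Y)\le G(T;W)\le G(A_X;A_Y)-c(\sigma\cap\tau)=s(X)+s(Y)-s(XY).\tag{1}$$

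So $s$ is submodular.

We prove the CI assertions by induction on the length of $\mu$. Given the prescribed pairs $(X,Y)$ in $E'$, extend $G$ by common informations $z$ for the corresponding pairs: $(A_XC,A_YC)$ in (a), and $(A_X,A_Y)$ in (b). Choose this extension to be CI for the rest of $\mu$, and add the sets $A_z=\{z\}$ to the family.

In (a), $z$ spans $C$ by (P3). Thus $G(z|C)=G(A_XC;A_YC)-G(C)$, and $z$ is a common information for $(A_X,A_Y)$ modulo $C$.

In (b), (P3) gives $P_{\sigma\cap\tau}\preceq z$. Applied modulo $W$, it also gives $z\preceq WP_{\sigma\cap\tau}$. Hence $\{z\}$ has support $\sigma\cap\tau$, and the equality in (1) gives $s(z)=s(X;Y)$. Since $A_X$ and $A_Y$ both span $z$, we have $s(z|X)=s(z|Y)=0$.

In both cases the induction hypothesis applies to the enlarged family. ∎

*Proof of Theorem D.* Use induction on $d$, the case $d=0$ being trivial. Put $t=\lceil\log_2m_1\rceil$ and $\mu=(m_2,\dots,m_d)$. Repeating pairs if necessary, index the given pairs as $(X_w,Y_w)$ for $w\in\{0,1\}^t$.

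Let $h=g_t$, with ground set $\Omega$, and let $G=g_{t+1}$. Since $G$ is $(k-t-1)$-compatible, it is $\mu$-CI by induction. Put

$$\bar X_w=X_w\times\{w\},\qquad \bar Y_w=Y_w\times\{w\},\qquad P_w=\bar X_w^{\,0}\,\bar Y_w^{\,1},\qquad W=\Omega^*.$$

Modulo $W$, the elements $x^0$ and $x^1$ span each other, so $G(A^0B^1|W)=h(AB)$. By (T2), the $P_w$ are therefore independent modulo $W$, with $G(P_w|W)=f(X_wY_w)$.

Apply Lemma 1(b) to the sets $\{x^*\}$ for $x\in\Omega$, which have empty support, and to the sets $P_w$. This gives a $\mu$-CI extension $s$ of $h$ by elements $z_w$. (For a single pair, this is Padró's formula.) We have $s(z_w)=f(X_w;Y_w)$ and

$$s(\bar X_wz_w)=G\big(\bar X_w^{\,0}(\bar X_w\bar Y_w)^1\big)-f(X_wY_w)=f(X_w).$$

The same holds for $Y_w$, so $z_w$ is a common information for $(\bar X_w,\bar Y_w)$.

It remains to identify the copies of $E$. Let $o=0\cdots0$ and $D=\langle\{0,*\}^t\setminus\{o\}\rangle$. Modulo $D$, every word containing a $*$ is null by (T1), so all words in $\{0,1\}^t$ are parallel to $o$. By (T2), $\langle o\rangle$ is independent of $D$. Hence

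$$s(X\times\{w\}\mid D)=f(X)\qquad(X\subseteq E,\ w\in\{0,1\}^t).$$

In particular, each $\langle w\rangle$ is independent of $D$. Since $z_w\preceq\langle w\rangle$, we get $s(z_w|D)=s(z_w)$.

Thus the restriction of $s(\cdot|D)$ to $\langle o\rangle$ and the required $z_w$ is an extension of $f$ by common informations for all the given pairs. It is $\mu$-CI by Lemma 1(a). ∎

*Remark.* The hypothesis quoted from [2] implies $k$-compatibility. Let $N'$ be a tensor product of $N$ with $U_{2,3}$, and let $G$ be a tensor product of $f$ with $N'$. Its three layers are pairwise independent, and any two of $x^0,x^1,x^*$ span the third. Hence $G(A^0)=G(A^0|\Omega^*)=G(A^1|\Omega^*)=G(A^1)$, and similarly for $A^*$. So $G$ is a tensor product of its layer with $U_{2,3}$. The layer is a tensor product of $f$ with $N$, and induction applies.

## 4. From towers to linear structure

Let $K$ be $\mathbb Z$ or a field, and let $K^{(\mathbb N)}$ be the free module with basis $b_1,b_2,\dots$. A *$K$-system* for $f$ is an array $g$ over $K^{(\mathbb N)}$ such that:

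* **(S1)** every finite set of basis vectors is free;
* **(S2)** every finite set of vectors generates all its $K$-linear combinations;
* **(S3)** $g(\langle u\rangle)\le f(E)$ for every vector $u$.

These conditions and the polymatroid axioms are closed conditions in the compact space $\prod_A[0,|A|f(E)]$. Each involves finitely many values $g(A)$. It therefore suffices to satisfy finitely many at a time.

An abstract tower comes only with the triangles in (T1). The next two lemmas derive all integer linear relations from them.

**Lemma 2.** If $f$ is $(m+1)$-compatible, there is an array $h$ over the subsets of $\{1,\dots,m\}$ such that:

* the singletons form a free set, and $\emptyset$ is null;
* $h(\langle S\rangle)\le f(E)$ for every index $S$;
* $S,T,S\cup T$ form a triangle whenever $S\cap T=\emptyset$.

*Proof.* Let $\alpha_j$ be the word with $*$ in position $j$ and $0$ elsewhere. Put

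$$C=\{0,*\}^m\setminus\{\alpha_1,\dots,\alpha_m\},\qquad h=g_m(\cdot\mid\langle C\rangle).$$

Identify each subset $S$ with its indicator word in $\{0,1\}^m$. The required array is the restriction of $h$ to these words.

In $h$, the $\alpha_j$ form a free set by (T2). The zero word is null, and by (T1) so is every word with at least two stars. A word whose only star is in position $j$ is therefore parallel to $\alpha_j$: change its ones to zeros one at a time. Hence

$$S,\ \alpha_j,\ S\cup\{j\}\quad\text{form a triangle for }j\notin S.\tag{2}$$

In particular $\{j\}\parallel\alpha_j$, and the first two assertions follow.

For the third we use an Eckmann–Hilton type argument in $G=g_{m+1}$. Let $\Omega$ be the ground set of $g_m$, and fix disjoint $S,T$. Put $P=\{\alpha_j:j\in S\}$, $Q=\{\alpha_j:j\notin S\}$, and

$$D_0=\langle C\cup Q\rangle^0\,\langle P\rangle^1,\qquad D=D_0\,\langle C\rangle^*.$$

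We have $G(D_0)\le2^mf(E)=G(\Omega^*)$. The set $D_0\Omega^*$ spans $\langle\{0,*\}^m\rangle^0$, and hence the whole ground set, whose rank is $2^{m+1}f(E)$. So $D_0$ and $\Omega^*$ are independent, and

$$G(A^*|D)=h(A)\qquad(A\subseteq\Omega).\tag{3}$$

Now work modulo $D$. All three copies of $C$ are null, so (2) holds in each layer. The index $(\alpha_j,0)$ is null for $j\in T$, and $(\alpha_j,1)$ is null for $j\in S$. By (2), both $(T,0)$ and $(S,1)$ are null. Using (2) and then (T1),

$$(S\cup T,0)\parallel(S,0)\parallel(S,*),\qquad (S\cup T,1)\parallel(T,1)\parallel(T,*).$$

The three copies of $S\cup T$ form a triangle. Therefore $(S,*),(T,*),(S\cup T,*)$ form a triangle modulo $D$. By (3), the indices $S,T,S\cup T$ form a triangle in $h$. ∎

**Lemma 3.** If $f$ is $k$-compatible for every $k$, then $f$ has a $\mathbb Z$-system.

*Proof.* Fix $n,N\ge1$. We construct an array over the box $\{-N,\dots,N\}^n$ that satisfies (S1) and (S3), in which $0$ is null, and in which $u,v,u+v$ form a triangle whenever all three lie in the box. Compactness then gives such an array over $\mathbb Z^{(\mathbb N)}$, where the last two conditions imply (S2).

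Put $L=6N$ and $m=2nL$. Apply Lemma 2 to the $m$ symbols $p_{is},q_{is}$, with $1\le i\le n$ and $1\le s\le L$. Give $p_{is}$ the value $b_i$ and $q_{is}$ the value $-b_i$. Let $\pi(S)$ be the sum of the values of the symbols in $S$.

Let $C'$ consist of the $n(2L-1)$ pairs $\{p_{is},q_{it}\}$ with $s=1$ or $t=1$. We work in $h'=h(\cdot\mid\langle C'\rangle)$.

All singletons with first subscript $i$ are parallel in $h'$. So the set $J$ of the $n$ singletons $\{p_{i1}\}$ generates every index. The total rank of $h'$ is at least

$$2nLf(E)-n(2L-1)f(E)=nf(E)=h(\langle J\rangle).$$

Thus $\langle J\rangle$ and $\langle C'\rangle$ are independent in $h$, and $J$ remains free in $h'$.

For $s,t\ne1$, the set $\{p_{is},q_{it},p_{i1},q_{i1}\}$ is a disjoint union of two members of $C'$, so it is null. Since $\{p_{i1},q_{i1}\}$ is null, so is $\{p_{is},q_{it}\}$. Every $S$ with $\pi(S)=0$ is a disjoint union of pairs of symbols with opposite values, and is therefore null.

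Call $S$ *small* if it contains at most $2N$ symbols of each value. If $S,S'$ are small and $\pi(S)=\pi(S')$, there is a set $T$ disjoint from both with $\pi(T)=-\pi(S)$. Both $S\cup T$ and $S'\cup T$ are null, so $S\parallel T\parallel S'$.

Represent each $u$ in the box by a small set of value $u$. We have just shown that the choice does not affect any rank. For $u,v$ in the box, choose disjoint representatives $S,T$, each with at most $N$ symbols of each value. Then $S\cup T$ is a small set of value $u+v$, and Lemma 2 gives the required triangle. The vectors $b_i$ are represented by $J$, the zero vector by $\emptyset$, and (S3) is inherited from $h$. ∎

**Lemma 4.** Let $g$ be a $K$-system. Let $I,J\subseteq\mathbb N$ be finite, and let $\varphi:K^I\to K^J$ be linear. Then $g(\varphi A)\le g(A)$ for every finite $A\subseteq E\times K^I$, where $\varphi$ acts on second coordinates. In particular, relabelling coordinates preserves $g$.

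*Proof.* By factoring through a copy of $K^I$ on fresh coordinates, we may assume $I\cap J=\emptyset$. Put

$$D=\langle\{b_i-\varphi b_i:i\in I\}\rangle,\qquad H=\langle\{b_j:j\in J\}\rangle.$$

By (S3), $g(D)\le|I|f(E)$. By (S1) and (S2), $g(DH)=(|I|+|J|)f(E)$. So $D$ and $H$ are independent. By (S2), both $H$ and $AD$ span $\varphi A$. Hence

$$g(\varphi A)=g(\varphi A|D)\le g(A|D)\le g(A).\qquad∎$$

## 5. Proof of Theorem A

**Lemma 5.** If $f$ has a $K$-system $g$, then $f$ is represented by elements $a_e$ of a $K$-algebra $R$ with a rank function $\rho$. The values of $\rho$ are values of $g$. Moreover, there is an idempotent $\varepsilon\in R$ with $\varepsilon a_e=a_e$ for all $e$, and $\rho(\lambda\varepsilon)=g(\langle\lambda b_1\rangle)$ for all $\lambda\in K$.

*Proof.* Let $\hat E=\{\infty\}\sqcup E$, with $\infty$ listed first. Let $R$ be the algebra of $\hat E\times\hat E$ matrices over $K$ whose nonzero off-diagonal entries all lie in row $\infty$. Give $\infty$ the label $E$, and give $e\in E$ the label $\{e\}$.

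Regard a matrix $M$ over $R$ as a block matrix over $K$. Its rows and columns inherit labels. At every nonzero entry, the column label is contained in the row label. If column $j$ is the vector $u_j$ and has label $X_j$, put

$$S(M)=\bigcup_jX_j\times\{u_j\},\qquad \rho(M)=g(S(M)).$$

The zero vector is null, so $\rho(0)=0$. A column of $MN$ with label $X$ is a linear combination of columns of $M$ whose labels contain $X$. Thus $S(MN)\preceq S(M)$ by (S2), and $\rho(MN)\le\rho(M)$. Also, $S(MN)$ is the image of $S(N)$ under the linear map $M$. Lemma 4 gives $\rho(MN)\le\rho(N)$.

Let $M=\left(\begin{smallmatrix}M_1&M_3\\0&M_2\end{smallmatrix}\right)$, and let $S_1,S_2$ be the contributions to $S(M)$ of its two column blocks. Let $H=\langle B\rangle$, where $B$ consists of the basis vectors of the upper rows. Since $H$ spans $S_1$,

$$\rho(M)=g(S_1)+g(S_2|S_1)\ge\rho(M_1)+g(S_2|H).$$

Modulo $H$, we may replace the upper entries in $S_2$ by zeros. The resulting set is independent of $H$ by (S1) and (S2), and it has rank $\rho(M_2)$ by Lemma 4. Hence $\rho(M)\ge\rho(M_1)+\rho(M_2)$. If $M_3=0$, subadditivity gives equality.

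Finally, let $a_e$ and $\varepsilon$ be the matrix units in positions $(\infty,e)$ and $(\infty,\infty)$. Up to elements of rank zero, $S([a_e]_{e\in X})=X\times\{b_1\}$ and $S(\lambda\varepsilon)=\langle\lambda b_1\rangle$. ∎

For an object $V$ of a dimension category, $M\mapsto\ell(\operatorname{im}M)$ is a rank function on $\operatorname{End}(V)$. The following converse is essentially known; compare [9] and [10, §4]. We include a proof.

**Lemma 6.** Let $\rho$ be a rank function on a $K$-algebra $R$. There are a $K$-linear dimension category, an object $V$, and a rank-preserving $K$-algebra homomorphism $R\to\operatorname{End}(V)$. If $\rho$ is integer-valued, so is $\ell$.

*Proof.* We use Malcolmson's correspondence [7], whose real-valued version is proved in [6, §1]. For $n\times m$ matrices $M$, the formula

$$\dim(R^m/R^nM)=m\rho(1)-\rho(M)$$

defines an isomorphism invariant of finitely presented left $R$-modules. It is additive on direct sums. It satisfies $\dim P_2\le\dim P_1+\dim P_3$ whenever $P_1\to P_2\to P_3\to0$ is exact.

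Let $\mathcal B$ be the category of finitely presented additive functors from finitely presented left $R$-modules to abelian groups. It is a $K$-linear abelian category, exactness is pointwise, and its projective objects are the functors $H_P=\operatorname{Hom}(P,-)$ [8]. By Yoneda's lemma, each object $\Phi$ has a resolution

$$0\to H_{P_3}\to H_{P_2}\to H_{P_1}\to\Phi\to0$$

with $P_1\to P_2\to P_3\to0$ exact. Put

$$\ell(\Phi)=\dim P_1-\dim P_2+\dim P_3\ge0.$$

Schanuel's lemma shows that this does not depend on the resolution. The horseshoe lemma shows that $\ell$ is additive on short exact sequences.

Let $V=H_R$ be the forgetful functor, on which $R$ acts by left multiplication. The kernel of $M:V^m\to V^n$ is $H_{R^m/R^nM}$. Therefore $\ell(\operatorname{im}M)=\rho(M)$.

The objects with $\ell=0$ form a Serre subcategory. The function $\ell$ descends to an additive function on the quotient category, where it vanishes only on zero objects. The quotient functor is exact, so it preserves images. ∎

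*Proof of Theorem A.* Lemmas 3 and 5 give $1\Rightarrow2$. For $2\Rightarrow3$, apply Lemma 6 and take $V_e=\operatorname{im}a_e$.

Assume 3. In $V\oplus V$, take the three subobjects $V_e\oplus0$, $0\oplus V_e$ and the diagonal copy of $V_e$. Any two have sum $V_e\oplus V_e$, so these subobjects define a tensor product of $f$ with $U_{2,3}$. This product again satisfies 3. Iterating gives 1. ∎

More generally, suppose that $f$ is represented as in 3 in a $K$-linear dimension category. Each $u\in K^n$ defines a morphism $u:V\to V^n$, and

$$g(A)=\ell\Big(\sum_{(e,u)\in A}u(V_e)\Big)\tag{4}$$

is a $K$-system for $f$. If $K$ is a field, Gaussian elimination gives $g(X\times Y)=f(X)\operatorname{rank}(Y)$.

## 6. Proof of Theorem C

The idea is to adjoin an object of any prescribed real dimension $d$, together with a generic morphism from it to $V$. Formula (5) below is modelled on the principal extension of a polymatroid.

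Let $T=\left(\begin{smallmatrix}R&R\\0&F\end{smallmatrix}\right)$. An $n\times m$ matrix over $T$ is a triple $(A,B,C)$ of $n\times m$ matrices, with $A,B$ over $R$ and $C$ over $F$. Multiplication is

$$(A,B,C)(A',B',C')=(AA',\ AB'+BC',\ CC').$$

For a subspace $W\subseteq F^m$, write $\rho[A,BW]$ for the rank of the block row $[A,BN]$, where the columns of $N$ span $W$. This does not depend on the choice of $N$.

**Lemma 7.** For every real $d\ge0$, the formula

$$\rho_d(A,B,C)=\inf_{W\subseteq\ker C}\big(\rho[A,BW]+d\,(m-\dim W)\big)\tag{5}$$

defines a rank function on $T$.

*Proof.* Call the expression in parentheses the *cost* of $W$. Taking $W=F^m$ shows that $\rho_d(0)=0$.

*Products.* Let $M=(A,B,C)$ and $M'=(A',B',C')$. If the columns of $N$ span $W\subseteq\ker C'$, then $W\subseteq\ker CC'$ and

$$[AA',(AB'+BC')N]=A\,[A',B'N].$$

Hence $\rho_d(MM')\le\rho_d(M')$.

Next let $W\subseteq\ker C$, and let $W'$ be its preimage under $C'$. Then $W'\subseteq\ker CC'$ and $\operatorname{codim}W'\le\operatorname{codim}W$. Choose spanning matrices $N,N'$ for $W,W'$, and write $C'N'=NL$. Then

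$$[AA',(AB'+BC')N']=[A,BN]\begin{pmatrix}A'&B'N'\\0&L\end{pmatrix}.$$

Hence $\rho_d(MM')\le\rho_d(M)$.

*Block matrices.* Let $M=\left(\begin{smallmatrix}M_1&M_3\\0&M_2\end{smallmatrix}\right)=(A,B,C)$, with $M_i=(A_i,B_i,C_i)$. Take $W\subseteq\ker C\subseteq F^{m_1}\oplus F^{m_2}$. Let $W_1=W\cap F^{m_1}$, and let $W_2$ be the projection of $W$ to $F^{m_2}$. Then $W_i\subseteq\ker C_i$ for $i=1,2$, and $\dim W=\dim W_1+\dim W_2$.

The space $W$ has a spanning matrix $\left(\begin{smallmatrix}N_1&N_3\\0&N_2\end{smallmatrix}\right)$, where $N_i$ spans $W_i$ for $i=1,2$. After permuting columns, $[A,BW]$ is block upper triangular with diagonal blocks $[A_i,B_iN_i]$. So the cost of $W$ is at least the sum of the costs of $W_1$ and $W_2$. This gives $\rho_d(M)\ge\rho_d(M_1)+\rho_d(M_2)$.

If $M_3=0$, the subspaces $W_1\oplus W_2$ with arbitrary $W_i\subseteq\ker C_i$ give the reverse inequality. ∎

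**Lemma 8.** For every $d\ge0$, there are a morphism $z:Z\to V$ in an $F$-linear dimension category and a rank-preserving $F$-algebra homomorphism $R\to\operatorname{End}(V)$ such that $\ell(Z)=d$ and, for every $a\in R$,

$$\ell(\operatorname{im}az)=\min\{\rho(a),d\},\qquad \ell(\operatorname{im}a+\operatorname{im}z)=\min\{\rho(1),\rho(a)+d\}.$$

If $\rho$ is integer-valued and $d$ is an integer, then $\ell$ is integer-valued.

*Proof.* Apply Lemma 6 to $(T,\rho_d)$. The idempotents $(1,0,0)$ and $(0,0,1)$ split the resulting object as $V\oplus Z$. The algebra $R$ acts on $V$, and $(0,1,0)$ gives a morphism $z:Z\to V$. The element $(a,b,0)$ has image $\operatorname{im}a+\operatorname{im}bz$.

By (5), $\rho_d(A,0,0)=\rho(A)$ and $\rho_d(0,0,1)=d$. Since the only subspaces of $F$ are $0$ and $F$,

$$\rho_d(a,b,0)=\min\{\rho[a,b],\ \rho(a)+d\}.$$

Apply this to the elements $(0,a,0)$ and $(a,1,0)$. Integrality follows from (5) and Lemma 6. ∎

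*Proof of Theorem C.* Fix $a\in R$. We first solve $axa=a$ after a rank-preserving homomorphism. We use the same names for elements and their images, and write $\rho$ for all the rank functions.

Apply Lemma 8 with $d=\rho(1)-\rho(a)$. Then $\operatorname{im}a+\operatorname{im}z$ has the same dimension as $V$, so it equals $V$. Since $\ell(\operatorname{im}z)\le d$, the sum is direct. Let $p\in R_1=\operatorname{End}(V)$ be the projection onto $\operatorname{im}a$. Then $pa=a$ and $\rho(p)=\rho(a)$.

Apply Lemma 8 to $R_1$ with $d=\rho(a)$, obtaining $z':Z'\to V'$. In $V'$, we have $\operatorname{im}a\subseteq\operatorname{im}p$ and the dimensions agree. So these images coincide. Also,

$$\ell(Z')=\ell(\operatorname{im}az')=\ell(\operatorname{im}a).$$

Thus $az'$ maps $Z'$ isomorphically onto $\operatorname{im}p$, and $p=az't$ for some $t:V'\to Z'$. The element $x=z't\in\operatorname{End}(V')$ satisfies $axa=pa=a$.

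A direct limit along rank-preserving homomorphisms carries a rank function, because every matrix and every matrix identity comes from some stage. Well-order $R$ and apply the construction to each element in turn, taking direct limits at limit stages. This gives a rank-preserving homomorphism $R\to R^+$ such that $axa=a$ is solvable in $R^+$ for every $a\in R$. The direct limit of

$$R\to R^+\to R^{++}\to\cdots$$

is regular. If $\rho$ is integer-valued, every $d$ used is an integer, so all ranks remain integers. ∎

## 7. Proof of Theorem B

**Part 1.** Suppose the tensor products exist. For a finite set $J\subseteq F^{(\mathbb N)}$, a tensor product of $f$ with the matroid of $J$ satisfies all instances of (S1)–(S3) involving only vectors in $J$. By compactness, $f$ has an $F$-system. Lemma 5 and Theorem C give a representation over a regular $F$-algebra.

Conversely, apply Lemma 6 to such a representation. Formula (4) gives a tensor product with every $F$-representable matroid.

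**Part 2.** For a subspace arrangement over a division $F$-algebra, formula (4) is integer-valued.

Conversely, integrality is a closed condition, so the argument of Part 1 represents $f$ over a regular $F$-algebra $U$ with an integer-valued rank function $\rho$. The elements of rank zero form an ideal. Since $\rho(M+M')\le\rho(M)+\rho(M')$, we may factor this ideal out without changing any matrix rank.

Ranks of orthogonal idempotents add. So a family of nonzero orthogonal idempotents in $U$ now has at most $\rho(1)$ members. A regular ring with no infinite such family is semisimple Artinian [11, Chapter 2]. Thus $U=\prod_{i=1}^rM_{n_i}(D_i)$ for division $F$-algebras $D_i$.

Gaussian elimination gives $\rho=\sum_iw_i\operatorname{rank}_{D_i}$, where the positive integer $w_i$ is the rank of a primitive idempotent in the $i$-th factor. Hence $f=\sum_iw_if_i$, where $f_i$ comes from a subspace arrangement over $D_i$.

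By Cohn's amalgamation theorem [12, §5.3], the $D_i$ embed over $F$ in one division ring. The division subring $D$ that they generate has $F$ in its centre. Extending scalars to $D$ and taking direct sums gives an arrangement with rank function $f$.

**Part 3.** A tensor product $g$ of $f$ with a matroid yields one with each minor. This is clear for deletion. To contract a set $C$, use $g(\cdot\mid\langle C\rangle)$. Indeed, extend a basis of $C$ by $J\subseteq Y$ to a basis of $C\cup Y$. Then

$$g(X\times Y\mid\langle C\rangle)=g(X\times J\mid\langle C\rangle)=g(X\times J)=f(X)|J|,$$

and $|J|$ is the rank of $Y$ after contraction. We may also add loops and parallel elements. All these operations preserve integrality.

Index the columns of $N_{F,m}$ by words, using the vectors $v_0=(1,0)$, $v_*=(0,1)$ and $v_1=(1,1)$. After contracting the set $C$ of Lemma 2, the word $S$ becomes the indicator vector of $S$ in $F^m$.

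For $m=2nL$, the indicator vectors of the pairs in the set $C'$ of Lemma 3 span the kernel of the linear map $\pi:F^m\to F^n$. Contracting them gives a minor containing the image in $F^n$ of every vector in $\{-N,\dots,N\}^n$.

Over a prime field, every vector is a nonzero multiple of the image of an integer vector. So every $F$-representable matroid is, up to loops and parallel elements, a minor of some $N_{F,m}$. ∎

## 8. Proof of Proposition E

The example is in the spirit of Jafari and Khazaei's separation of abelian from mixed-linear secret sharing [13].

Let $E$ be the set of nonempty subsets of $\{1,\dots,5\}$. For $X\subseteq E$, let $f(X)$ be the base-2 logarithm of the order of the subgroup of $(\mathbb Z/4)^5$ generated by the indicator vectors $1_S$, $S\in X$. Finite abelian groups form a dimension category. So $f$ is $k$-compatible for every $k$, by Theorem A.

Let $\mathcal K$ be the set of polymatroids on $E$ that have a $\mathbb Z$-system $g$ with

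$$g(\langle2b_1\rangle)=g(\langle4b_1\rangle).$$

All the conditions are homogeneous and linear, so $\mathcal K$ is a convex cone. It is closed by compactness.

The cone $\mathcal K$ contains every polymatroid on $E$ representable over a regular rank ring. In such a ring, $2=4x$ for some $x$. So $2$ and $4$ have the same kernel on the object given by Lemma 6, and the system (4) satisfies the condition. This includes subspace arrangements over division rings, which are represented by projections in matrix rings.

By the separating hyperplane theorem, it suffices to show that $f\notin\mathcal K$. Suppose $f\in\mathcal K$. Apply Lemmas 5 and 6, and put $V=\operatorname{im}\varepsilon$. We obtain subobjects $V_S\subseteq V$ representing $f$, with $\ell(V)=10$ and $\ell(2V)=\ell(4V)$.

The values of $f$ show that $V=V_{\{1\}}\oplus\dots\oplus V_{\{5\}}$. They also show that $A=V_{\{1,\dots,5\}}$ is a complement to the sum of any four summands. We may therefore identify $V$ with $A^5$ so that $V_{\{1,\dots,5\}}$ is the diagonal. The spanning relations of $f$ give

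$$V_S\subseteq\Big(\sum_{i\in S}V_{\{i\}}\Big)\cap\Big(V_{\{1,\dots,5\}}+\sum_{j\notin S}V_{\{j\}}\Big)=1_S(A).$$

Both ends have dimension $2$, so $V_S=1_S(A)$.

The indicator vectors of $\{1,2\},\{1,3\},\{2,3\}$ form an integer matrix with Smith invariants $1,1,2$. Their $f$-rank is $5$, so $4+\ell(2A)=5$.

The indicator vectors of the five 4-element sets have Smith invariants $1,1,1,1,4$. Their $f$-rank is $8$, so $8+\ell(4A)=8$.

Thus $\ell(2V)=5$ and $\ell(4V)=0$, a contradiction. ∎

## References

[1] C. Padró, *Tensor product of polymatroids and common information*, arXiv:2502.06714.

[2] K. Bérczi, B. Gehér, A. Imolay, L. Lovász, C. Padró, T. Schwarcz, *Interaction between skew-representability, tensor products, extension properties, and rank inequalities*, SODA 2026; arXiv:2507.10709.

[3] K. Bérczi, B. Gehér, A. Imolay, L. Lovász, B. Maga, T. Schwarcz, *Matroid products via submodular coupling*, STOC 2025; arXiv:2411.02197.

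[4] A. H. Schofield, *Representations of Rings over Skew Fields*, Cambridge University Press, 1985.

[5] A. Jaikin-Zapirain, *$L^2$-Betti numbers and their analogues in positive characteristic*, in Groups St Andrews 2017 in Birmingham, Cambridge University Press, 2019.

[6] A. Jaikin-Zapirain, D. López-Álvarez, *On the space of Sylvester matrix rank functions*, arXiv:2012.15844.

[7] P. Malcolmson, *Determining homomorphisms to skew fields*, J. Algebra 64 (1980).

[8] M. Auslander, *Coherent functors*, in Proceedings of the Conference on Categorical Algebra (La Jolla, 1965), Springer, 1966.

[9] W. Crawley-Boevey, *Additive functions on locally finitely presented Grothendieck categories*, Comm. Algebra 22 (1994).

[10] Z. Liu, T. Zhang, *The space of dimension functions on a $C^*$-algebra*, arXiv:2611.12518.

[11] K. R. Goodearl, *Von Neumann Regular Rings*, 2nd ed., Krieger, 1991.

[12] P. M. Cohn, *Skew Fields: Theory of General Division Rings*, Cambridge University Press, 1995.

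[13] A. Jafari, S. Khazaei, *On abelian and homomorphic secret sharing schemes*, J. Cryptology 34 (2021).
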